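\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\hypersetup{colorlinks,linkcolor=black,citecolor=black}
\calclayout
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\vspan}{Span}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Greedy}{Greedy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}

\begin{document}

\title{A greedy Quadratic Goldreich--Levin algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the quadratic Goldreich--Levin theorem of Bri\"et and Castro-Silva: given query access to a bounded function on~$\F_2^n$, one can find in time $O_\eps(n^3)$ a quadratic phase whose correlation with it is within~$\eps$ of the best possible.
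Our algorithm makes $n^2\poly(1/\eps)$ non-adaptive queries, compared with $n^2\log n\,(1/\eps)^{O(\log(1/\eps))}$ for theirs.

The algorithm samples large Fourier coefficients of derivatives of the function, and keeps each sample that is compatible with those it has already kept.
This determines an optimal polynomial up to a quadratic in $O(\log(1/\eps))$ linear forms, which the linear Goldreich--Levin algorithm then takes care of.
The proof is self-contained apart from linear algebra, basic Fourier analysis and Hoeffding's inequality.
\end{abstract}

\maketitle

\section{Introduction}

The Goldreich--Levin algorithm~\cite{GL89} finds the large Fourier coefficients of a function $f:\F_2^n\to[-1,1]$ after reading only a few of its values.
In particular, it finds a linear phase that correlates with~$f$ almost as well as any other.
Higher-order Fourier analysis, which grew out of Gowers's work on Szemer\'edi's theorem~\cite{Gow98}, raises the same problem for quadratic phases.
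Here the benchmark is
\[
\|f\|_{u^3}=\max_{q}\big|\E_{x\in\F_2^n}f(x)(-1)^{q(x)}\big|,
\]
where $q:\F_2^n\to\F_2$ ranges over the polynomials of degree at most~$2$.
In the language of coding theory, one wants an almost-nearest codeword of the second-order Reed--Muller code, with no promise on the number of errors.

The first quadratic Goldreich--Levin algorithm is due to Tulsiani and Wolf~\cite{TW14}, who turned Samorodnitsky's inverse theorem for the $U^3$-norm~\cite{Sam07} into an algorithm.
When $\|f\|_{u^3}\geq\tau$, it achieves correlation $\exp(-\poly(1/\tau))$.
This was raised to a quasipolynomial in~$\tau$ by Ben-Sasson, Ron-Zewi, Tulsiani and Wolf~\cite{BRTW14}.
Bri\"et and Castro-Silva~\cite{BC25} then achieved correlation $\|f\|_{u^3}-\eps$, using
$n^2\log n\,\log(1/\delta)\,(1/\eps)^{O(\log(1/\eps))}$
queries for failure probability~$\delta$.
Their argument is developed further in~\cite{CBADG26}, and a quantum variant with implicit output appears in~\cite{CGGW26}.
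By a different method, Arunachalam, Dutt, Grewal and Gupte~\cite{ADGG26} obtain running time $\poly(n,1/\tau)$ with the weaker guarantee of correlation~$\tau^{C}$, for an absolute constant~$C$.

\subsection{Our result}

We give a new proof of the main theorem of~\cite{BC25}, in the following stronger form.

\begin{theorem}[Quadratic Goldreich--Levin]\label{thm:main}
Let $0<\eps,\delta\leq 1/2$.
There is a randomized algorithm that makes $n^2\log(1/\delta)\poly(1/\eps)$ non-adaptive queries to a function $f:\F_2^n\to[-1,1]$ and, with probability at least $1-\delta$, returns a quadratic polynomial $p:\F_2^n\to\F_2$ satisfying
\[
\big|\E_{x\in\F_2^n}f(x)(-1)^{p(x)}\big|>\|f\|_{u^3}-\eps.
\]
Its running time is $O_{\eps,\delta}(n^3)$; more precisely, it is at most
\[
n^2\big(n+\log(1/\delta)\big)\log(1/\delta)\,(1/\eps)^{O(\log(1/\eps))}.
\]
\end{theorem}

For fixed $\eps$ and~$\delta$, the number of queries meets the $\Omega(n^2)$ lower bound noted in~\cite{BC25}.
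The dependence on $1/\eps$ is now polynomial for the queries, though it remains quasipolynomial for the time.

\subsection{Relation to stabilizer learning and other work}

The proofs in~\cite{BC25,CBADG26,CGGW26} all build on the stabilizer bootstrapping method of Chen, Gong, Ye and Zhang~\cite{CGYZ25}.
They enlarge the class of quadratic phases to that of stabilizer states, and list-decode the states that are approximate local maximizers of correlation.
In~\cite{BC25}, this takes an uncertainty principle, an energy increment through repeated projections of~$f$, an anti-concentration estimate for Bell difference sampling and a classical simulation of that sampling.
A further argument converts stabilizer states back into classical phases.
The proof below needs none of these steps.
It also does not yield their intermediate theorem on list-decoding stabilizer states.

Several of our ingredients come from earlier work.
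Sampling Fourier coefficients of derivatives with the Goldreich--Levin algorithm is taken from~\cite{TW14,BC25}, and the integration step is standard in proofs of the $U^3$-inverse theorem.
The symplectic viewpoint, and the idea of guessing $O(\log(1/\eps))$ elements of the hidden subspace, are found in~\cite{CGYZ25,BC25}.
The closest precursor of our main step is an algorithm of Grewal, Iyer, Kretschmer and Liang~\cite{GIKL24a}, which searches in exponential time through all maximal sets of pairwise commuting samples.
For product states, the same authors enumerate small sets of samples and settle for all but a few generators~\cite{GIKL24b}.
Our main observation is that, if one settles for a subspace of small codimension, then a single greedy pass from a short seed is enough (Lemma~\ref{lem:greedy}).

Filtering by an exhaustively guessed seed is familiar from the clique algorithm of Goldreich, Goldwasser and Ron~\cite{GGR98}.
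The passage to a spread subspace is a standard density increment, as used for example by Kelley and Meka~\cite{KM23}.
Our last step adapts to linear forms an idea from the agnostic junta learner of Gopalan, Kalai and Klivans~\cite{GKK08}.

\subsection{Outline of the algorithm}

Let~$q$ be an optimal quadratic.
The derivative of $(-1)^q$ in direction~$a$ is, up to sign, the character with frequency~$M_qa$, where $M_q$ is a symmetric matrix.
So if we choose~$a$ at random and let~$b$ be a heavy frequency of the corresponding derivative of~$f$, then $(a,b)$ lies in the graph $\Lcal(q)$ of~$M_q$ with probability $\poly(\eps)$.
We cannot tell which samples do.
However, any two elements $(a,b),(a',b')$ of the graph are \emph{orthogonal}, in the sense that $a\cdot b'=a'\cdot b$.
We therefore scan the samples and keep each one that is orthogonal to all those kept before.

For the analysis, we pass to a subspace $K\leq\Lcal(q)$ of codimension $O(\log(1/\eps))$ inside which the samples do not concentrate on any hyperplane.
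A sample orthogonal to all of~$K$ does no harm, since it never blocks an element of~$K$.
Any other sample conflicts with at least a quarter of~$K$, by weight, so its chance of getting past the earlier samples from~$K$ decays geometrically along the scan.
If the first $O(\log(1/\eps))$ samples lie in~$K$, these chances sum to at most~$1/4$, however long the scan is.
With good probability, then, every sample from~$K$ is kept.

The kept samples determine~$q$ up to a quadratic in $O(\log(1/\eps))$ linear forms.
Some such ambiguity is inevitable: when $f$ is the indicator function of $\{x_1=0\}$, the polynomial $x_1\ell(x)$ is optimal for every linear form~$\ell$.
But only the linear forms that carry a large Fourier coefficient matter for the correlation.
We can find these and try all quadratics in them.

\section{Preliminaries}

For real-valued functions $f,g$ on~$\F_2^n$ and vectors $a,b\in\F_2^n$, write
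\[
\langle f,g\rangle=\E_x f(x)g(x),\qquad
\widehat f(b)=\E_x f(x)(-1)^{b\cdot x},\qquad
\Delta_af(x)=f(x+a)f(x).
\]
A \emph{quadratic} is a polynomial over~$\F_2$ of degree at most~$2$.
A \emph{quadratic in $r$ linear forms} is a function $x\mapsto R(b_1\cdot x,\dots,b_r\cdot x)$, where $R$ is a quadratic on~$\F_2^r$.
Logarithms are to base~$2$ unless indicated otherwise.

An algorithm is \emph{non-adaptive} if the points it queries depend only on its random coins.
In running times, arithmetic on real numbers has unit cost, while an operation on vectors in~$\F_2^n$, including a query, costs~$O(n)$.
We use Hoeffding's inequality~\cite{Hoe63}: the average of~$s$ independent $[-1,1]$-valued random variables differs from its mean by~$\theta$ or more with probability at most $2e^{-s\theta^2/2}$.

\subsection{The linear Goldreich--Levin algorithm}

We need a version of the classical algorithm with a linear number of queries, and include a proof for completeness.
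It is the prefix search of Kushilevitz and Mansour~\cite{KM93}, advancing by about $\frac12\log n$ bits at a time.

\begin{lemma}[Goldreich--Levin]\label{lem:GL}
For $0<\eta\leq1/2$, there is a non-adaptive algorithm $\GL_\eta$ that makes $n\poly(1/\eta)$ queries to $g:\F_2^n\to[-1,1]$, runs in time $n^2\poly(1/\eta)$ and returns a nonempty list of at most $2/\eta^2$ vectors.
With probability at least~$1/2$, the list contains every~$b$ with $|\widehat g(b)|\geq\eta$.
\end{lemma}

\begin{proof}
Define the weight of a word $u\in\F_2^j$ by
\[
w(u)=\sum_{v\in\F_2^{n-j}}\widehat g(u,v)^2
=\E_{x\in\F_2^n,\,y\in\F_2^j}\;g(x)\,g\big(x+(y,0)\big)(-1)^{u\cdot y}.
\]
By Parseval's identity, the weights of the words of any given length sum to at most~$1$.

Put $\ell=\lceil\frac12\log(n+1)\rceil$ and start from the empty word.
In each of $\lceil n/\ell\rceil$ stages, extend the current words by~$\ell$ bits in all possible ways (in the last stage, up to length~$n$).
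Estimate the weights of all these extensions from one fresh set of~$s$ random pairs $(x,y)$.
Retain the $\lfloor2/\eta^2\rfloor$ extensions with the largest estimates, or all of them if there are fewer.

At most $2^{\ell+1}n/\eta^2$ estimates are made in total.
So for some $s=O(\eta^{-4}\log(n/\eta))$, with probability at least~$1/2$ they all have error less than~$\eta^2/4$.
In that case, a prefix of a vector~$b$ with $|\widehat g(b)|\geq\eta$ gets an estimate above $3\eta^2/4$.
Any word with such an estimate has weight above~$\eta^2/2$, and there are at most $2/\eta^2$ of these in a stage.
Hence the prefixes of~$b$ are retained at every stage.

The number of queries is $2s\lceil n/\ell\rceil\leq n\poly(1/\eta)$.
Processing one pair $(x,y)$ for all extensions of one word takes time $O(n+\ell2^\ell)=O(n)$, which gives the time bound.
\end{proof}

\subsection{Quadratics and the symplectic form}

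Two pairs $(a,b),(a',b')\in\F_2^n\times\F_2^n$ are \emph{orthogonal} if the bilinear form $a\cdot b'+a'\cdot b$ vanishes on them.
For $K\subseteq\F_2^n\times\F_2^n$, let $K^\perp$ be the subspace of pairs orthogonal to every element of~$K$.
Call a set of pairs \emph{alternating} if its elements are pairwise orthogonal and each element $(a,b)$ satisfies $a\cdot b=0$.

A quadratic~$q$ on~$\F_2^n$ determines a bilinear form
\begin{equation}\label{eq:polar}
B_q(x,y)=q(x+y)+q(x)+q(y)+q(0)=x\cdot M_qy,
\end{equation}
where the matrix~$M_q$ is symmetric with zero diagonal.
It follows that the graph
\[
\Lcal(q)=\{(a,M_qa):\:a\in\F_2^n\}
\]
is an alternating subspace of dimension~$n$.

\section{The main algorithm}

This section produces a short list of candidates, one of which is nearly as good as any prescribed quadratic.

\begin{theorem}[A list of candidates]\label{thm:list}
Let $0<\eps\leq1/2$.
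There is a non-adaptive algorithm that makes $n^2\poly(1/\eps)$ queries to $f:\F_2^n\to[-1,1]$, runs in time $n^3(1/\eps)^{O(\log(1/\eps))}$ and returns a nonempty list of $(1/\eps)^{O(\log(1/\eps))}$ quadratics with the following property.
For each quadratic~$q$ with $|\langle f,(-1)^q\rangle|\geq\eps$, with probability at least~$1/8$ the list contains some~$p$ with
\[
|\langle f,(-1)^p\rangle|\geq|\langle f,(-1)^q\rangle|-\eps/2.
\]
\end{theorem}

Throughout the section we fix $f$ and~$\eps$, and set
\[
\beta=(\eps^6/32)^2,\qquad
k=\lceil\log_{4/3}(16/\beta)\rceil,\qquad
m=\lceil4(n+2)/\beta\rceil.
\]

\subsection{Sampling from a spread subspace}

Let~$\mu$ be the distribution of the following random pair $(a,b)$: choose $a\in\F_2^n$ uniformly, run $\GL_{\eps^2/2}$ on~$\Delta_af$, and choose~$b$ uniformly from the resulting list.
One sample costs $n\poly(1/\eps)$ non-adaptive queries to~$f$ and time $n^2\poly(1/\eps)$.
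Unsuccessful runs of $\GL_{\eps^2/2}$ are part of the definition of~$\mu$, so we sample from~$\mu$ exactly.

\begin{definition}[Spread subspace]
A subspace $K\leq\F_2^n\times\F_2^n$ is \emph{spread} if $\mu(K)\geq\beta$ and $\mu(H)\leq\frac34\mu(K)$ for every proper subspace~$H$ of~$K$.
\end{definition}

\begin{lemma}\label{lem:spread}
If $q$ is a quadratic with $|\langle f,(-1)^q\rangle|\geq\eps$, then $\Lcal(q)$ has a spread subspace of codimension at most $\log(1/\beta)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:polar},
\[
\eps^2\leq\E_{a}\E_x\,f(x+a)f(x)(-1)^{q(x+a)+q(x)}
\leq\E_a\big|\widehat{\Delta_af}(M_qa)\big|.
\]
Hence $|\widehat{\Delta_af}(M_qa)|\geq\eps^2/2$ for at least an $\eps^2/2$ fraction of all~$a$.
For such~$a$, the list contains $M_qa$ with probability at least~$1/2$, and it has at most $8/\eps^4$ entries.
Thus $\mu(\Lcal(q))\geq\eps^6/32=\sqrt\beta$.

Choose a subspace $K\leq\Lcal(q)$ that maximizes $(4/3)^d\mu(K)$, where $d=n-\dim K$.
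By maximality, $\mu(H)\leq\frac34\mu(K)$ for every proper subspace~$H$ of~$K$.
Since~$a$ is uniform, each pair has mass at most~$2^{-n}$, and so $\mu(K)\leq2^{-d}$.
Comparing $K$ with $\Lcal(q)$ gives
\[
\sqrt\beta\leq(4/3)^d\mu(K)\leq(2/3)^d.
\]
Therefore $\beta\leq(4/9)^d\leq2^{-d}$, and $\mu(K)\geq(3/4)^d\sqrt\beta\geq(2/3)^d\sqrt\beta\geq\beta$.
\end{proof}

\subsection{The greedy pass}

Given a sequence of pairs, go through it in order and keep a term $(a,b)$ if $a\cdot b=0$ and it is orthogonal to all the terms kept so far.
Let $\Greedy(\cdot)$ denote the set of kept terms.
This set is always alternating.

\begin{lemma}[Greedy pass]\label{lem:greedy}
Let~$K$ be a spread alternating subspace.
Draw $y_1,\dots,y_k$ from~$\mu$ conditioned on~$K$, and $z_1,\dots,z_m$ from~$\mu$, all independently.
Then, with probability at least~$1/2$,
\[
K\subseteq\vspan\big(\Greedy(y_1,\dots,y_k,z_1,\dots,z_m)\big).
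\]
\end{lemma}

\begin{proof}
If~$H$ is a proper subspace of~$K$, then $\mu(K\setminus H)\geq\mu(K)/4\geq\beta/4$.
So for $0\leq j\leq m$,
\begin{equation}\label{eq:miss}
\Pr\big[\text{none of }y_1,\dots,y_k,z_1,\dots,z_j\text{ lies in }K\setminus H\big]
\leq(3/4)^k(1-\beta/4)^j.
\end{equation}
We use this bound twice.
First, take a union bound over the fewer than~$2^n$ hyperplanes~$H$ of~$K$.
It shows that the terms lying in~$K$ span~$K$, except with probability at most $2^ne^{-\beta m/4}\leq1/4$.

Second, call~$z_j$ \emph{bad} if $z_j\notin K^\perp$ and yet $z_j$ is orthogonal to every earlier term that lies in~$K$.
For a fixed value of~$z_j$ outside~$K^\perp$, the subspace $H=K\cap\{z_j\}^\perp$ is proper in~$K$, and $z_j$ is bad exactly when no earlier term lies in $K\setminus H$.
The earlier terms are independent of~$z_j$, so~\eqref{eq:miss} gives
\[
\Pr[\text{some $z_j$ is bad}]
\leq(3/4)^k\sum_{j\geq1}(1-\beta/4)^{j-1}
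=(3/4)^k\cdot\frac4\beta\leq\frac14.
\]

Suppose that no~$z_j$ is bad.
We show by induction along the sequence that every term in~$K$ is kept and every term outside~$K^\perp$ is discarded.
A term $(a,b)\in K$ satisfies $a\cdot b=0$, and the terms kept before it lie in~$K^\perp$, so it is kept.
A term outside~$K^\perp$ must be one of the~$z_j$, because $K\subseteq K^\perp$.
As it is not bad, it fails to be orthogonal to some earlier term in~$K$.
That term was kept, so $z_j$ is discarded.

Thus, with probability at least~$1/2$, the terms in~$K$ span~$K$ and are all kept.
\end{proof}

\subsection{From an alternating set to a quadratic}

\begin{lemma}[Integration]\label{lem:integrate}
Given an alternating set~$S$, one can compute in time $O(n^2(n+|S|))$ a quadratic~$p_S$ with the following property.
If $q$ is a quadratic and $\vspan(S)$ contains a subspace~$K$ of codimension~$d$ in~$\Lcal(q)$, then $q+p_S$ is a quadratic in $2d+1$ linear forms.
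\end{lemma}

\begin{proof}
Let $U\leq\F_2^n$ be spanned by the first components of the pairs in~$S$.
By Gaussian elimination, find $(a_1,b_1),\dots,(a_s,b_s)\in S$ such that $a_1,\dots,a_s$ is a basis of~$U$, and linear forms $\lambda_1,\dots,\lambda_s$ on~$\F_2^n$ such that $\lambda_i(a_j)=1$ exactly when $i=j$.
Set
\[
p_S=\sum_{i<j}(a_i\cdot b_j)\,\lambda_i\lambda_j.
\]
Two matrix multiplications give the coefficients of this polynomial.
Since~$S$ is alternating, $B_{p_S}(a_i,a_j)=a_i\cdot b_j$ for all $i$ and~$j$.
By linearity, $B_{p_S}(x,a_j)=x\cdot b_j$ for all $x\in U$.

Write $K=\{(x,M_qx):x\in V\}$, where $V\leq U$ has codimension~$d$ in~$\F_2^n$.
For $x\in V$, the pair $(x,M_qx)$ lies in $\vspan(S)$ and so is orthogonal to each $(a_j,b_j)$.
Hence
\[
B_{p_S}(x,a_j)=x\cdot b_j=a_j\cdot M_qx=B_q(x,a_j).
\]
It follows that $B_{q+p_S}$ vanishes on $V\times V$, which means that $q+p_S$ is affine on~$V$.
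In coordinates where $V=\{x_1=\dots=x_d=0\}$, we can therefore write
\[
q+p_S=x_1\ell_1+\dots+x_d\ell_d+\ell_0+c
\]
for some linear forms $\ell_0,\dots,\ell_d$ and a constant~$c$.
\end{proof}

\subsection{Quadratics in few linear forms}

We may be unable to identify the linear forms in Lemma~\ref{lem:integrate}.
The next lemma replaces them with forms that the Goldreich--Levin algorithm can find.

\begin{lemma}\label{lem:few}
Let $g:\F_2^n\to[-1,1]$, let $\eta>0$ and let $h$ be a quadratic in~$r$ linear forms.
Then there are vectors $b_1,\dots,b_t$, with $0\leq t\leq r$ and $|\widehat g(b_i)|\geq\eta$ for all~$i$, and a quadratic~$h'$ in the forms $b_1\cdot x,\dots,b_t\cdot x$ such that
\[
|\langle g,(-1)^{h'}\rangle|\geq|\langle g,(-1)^{h}\rangle|-2^r\eta.
\]
\end{lemma}

\begin{proof}
Let~$\Gamma$ be the span of the vectors that define the~$r$ forms.
Decreasing~$r$ if necessary, assume that $\dim\Gamma=r$.
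Let $b_1,\dots,b_t$ be a maximal linearly independent subset of $\{b\in\Gamma:|\widehat g(b)|\geq\eta\}$, and extend it to a basis $b_1,\dots,b_r$ of~$\Gamma$.
After a linear change of variables we may assume that $b_i\cdot x=x_i$ for $i\leq r$.
Then~$h$ depends only on $x_1,\dots,x_r$.

For $j\leq r$, let~$g_j$ be the function obtained by averaging~$g$ over $x_{j+1},\dots,x_n$.
Equivalently, $g_j$ is the part of the Fourier expansion of~$g$ with frequencies in $\vspan(b_1,\dots,b_j)$.
So $g_r-g_t$ has at most~$2^r$ nonzero Fourier coefficients, each of absolute value less than~$\eta$, and thus $|g_r-g_t|\leq2^r\eta$ everywhere.

For $u\in\F_2^{r-t}$, let $h_u$ be the quadratic in $x_1,\dots,x_t$ obtained from~$h$ by setting $(x_{t+1},\dots,x_r)=u$.
Then $\langle g,(-1)^h\rangle=\langle g_r,(-1)^h\rangle$ is within $2^r\eta$ of
\[
\langle g_t,(-1)^h\rangle=\E_u\langle g_t,(-1)^{h_u}\rangle=\E_u\langle g,(-1)^{h_u}\rangle.
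\]
Take $h'=h_u$ for a~$u$ that maximizes $|\langle g,(-1)^{h_u}\rangle|$.
\end{proof}

\subsection{Building the list}

Set $r=2\lceil\log(1/\beta)\rceil+1$ and $\eta=2^{-r-1}\eps$.
Note that $k$ and~$r$ are $O(\log(1/\eps))$, while $1/\beta$ and $1/\eta$ are $\poly(1/\eps)$.

\begin{algorithm}[Candidate list]\label{alg:list}
Start with an empty list.
\begin{enumerate}
\item Draw from~$\mu$, all independently, $k$ batches $Y_1,\dots,Y_k$ of $\lceil k/\beta\rceil$ samples each, and $m$ more samples $z_1,\dots,z_m$.
\item Toss a fresh set of coins for $\GL_\eta$, and query~$f$ at the points that they determine.
\item For each seed $(y_1,\dots,y_k)\in Y_1\times\dots\times Y_k$, do the following.
\begin{enumerate}
\item Compute $S=\Greedy(y_1,\dots,y_k,z_1,\dots,z_m)$ and the quadratic~$p_S$.
\item Run $\GL_\eta$ on $f\cdot(-1)^{p_S}$, using the coins from step~(2).
\item Add $p_S(x)+R(b_1\cdot x,\dots,b_t\cdot x)$ to the list for all $0\leq t\leq r$, all $b_1,\dots,b_t$ among the vectors returned in~(b), and all quadratics~$R$ on~$\F_2^t$.
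\end{enumerate}
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Fix~$q$ with $|\langle f,(-1)^q\rangle|\geq\eps$, and let $K\leq\Lcal(q)$ be given by Lemma~\ref{lem:spread}.
The probability that some batch misses~$K$ is at most $k(1-\beta)^{k/\beta}\leq ke^{-k}\leq1/2$.
Condition on every batch meeting~$K$, and let~$y_i$ be the first sample of~$Y_i$ that lies in~$K$.
Then $y_1,\dots,y_k,z_1,\dots,z_m$ are distributed as in Lemma~\ref{lem:greedy}.
So with probability at least~$1/2$, the set~$S$ computed from this seed satisfies $K\subseteq\vspan(S)$.

When it does, Lemma~\ref{lem:integrate} shows that $h=q+p_S$ is a quadratic in~$r$ linear forms.
Apply Lemma~\ref{lem:few} to~$h$ and $g=f\cdot(-1)^{p_S}$.
We obtain vectors $b_1,\dots,b_t$ with $|\widehat g(b_i)|\geq\eta$, and a quadratic~$h'$ in the corresponding forms, such that
\[
|\langle f,(-1)^{p_S+h'}\rangle|\geq|\langle f,(-1)^q\rangle|-\eps/2.
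\]
The coins of step~(2) are independent of~$g$.
Hence step~(3b) returns all the~$b_i$ with probability at least~$1/2$, and then $p_S+h'$ is added to the list.
Altogether, this happens with probability at least~$1/8$.

Only steps (1) and~(2) query~$f$.
They make $n^2\poly(1/\eps)$ non-adaptive queries and take time $n^3\poly(1/\eps)$.
There are $\lceil k/\beta\rceil^k$ seeds, and each contributes at most $(r+1)(2/\eta^2)^r2^{r^2+1}$ candidates.
Both numbers are $(1/\eps)^{O(\log(1/\eps))}$.
For one seed, the greedy pass takes time $O(n(k+m)^2)$, computing~$p_S$ takes time $O(n^2(n+k+m))$, and step~(3b) evaluates~$p_S$ at $n\poly(1/\eps)$ points in time $O(n^2)$ each.
Together with the run of $\GL_\eta$, this is $n^3\poly(1/\eps)$ per seed.
Finally, each candidate is written down in time $O(r^2n^2)$.
\end{proof}

\section{Proving the main result}

It remains to amplify the success probability and select a candidate.

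\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:list} independently $\lceil8\ln(2/\delta)\rceil$ times and merge the lists.
This gives at most $N=\log(1/\delta)(1/\eps)^{O(\log(1/\eps))}$ candidates.
Estimate $\langle f,(-1)^p\rangle$ for every candidate~$p$ from one common set of $O(\eps^{-2}\log(N/\delta))$ fresh uniform points.
Return a candidate whose estimate has the largest absolute value.

If $\|f\|_{u^3}<\eps$, then any output is correct.
Otherwise, apply Theorem~\ref{thm:list} to a quadratic~$q$ that attains $\|f\|_{u^3}$.
Except with probability at most $(7/8)^{8\ln(2/\delta)}\leq\delta/2$, some candidate has correlation at least $\|f\|_{u^3}-\eps/2$ with~$f$ in absolute value.
By Hoeffding's inequality, except with probability at most~$\delta/2$, all the estimates have error less than~$\eps/4$.
When both events hold, the output~$p$ satisfies
\[
|\langle f,(-1)^p\rangle|>\|f\|_{u^3}-\frac\eps2-2\cdot\frac\eps4=\|f\|_{u^3}-\eps.
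\]

The selection step makes $\log(1/\delta)\poly(1/\eps)$ non-adaptive queries and takes time $O(n^2N\eps^{-2}\log(N/\delta))$.
Adding the cost of the $O(\log(1/\delta))$ runs of Algorithm~\ref{alg:list} gives the stated bounds.
\end{proof}

\begin{thebibliography}{CBADG26}

\bibitem[ADGG26]{ADGG26}
S.~Arunachalam, A.~Dutt, S.~Grewal, and A.~Gupte.
\newblock Marton's conjecture in polynomial time.
\newblock arXiv:2609.20771, 2026.

\bibitem[BC25]{BC25}
J.~Bri\"et and D.~Castro-Silva.
\newblock A near-optimal quadratic Goldreich--Levin algorithm.
\newblock arXiv:2505.13134, 2025.

\bibitem[BRTW14]{BRTW14}
E.~Ben-Sasson, N.~Ron-Zewi, M.~Tulsiani, and J.~Wolf.
\newblock Sampling-based proofs of almost-periodicity results and algorithmic applications.
\newblock In {\em Proceedings of ICALP}, pages 955--966, 2014.

\bibitem[CBADG26]{CBADG26}
D.~Castro-Silva, J.~Bri\"et, S.~Arunachalam, A.~Dutt, and T.~Gur.
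\newblock An algorithmic Polynomial Freiman--Ruzsa theorem.
\newblock arXiv:2604.04547, 2026.

\bibitem[CGGW26]{CGGW26}
D.~Castro-Silva, A.~Golovnev, T.~Gur, and J.~Wolf.
\newblock A quadratic Bogolyubov theorem and quantum worst-case to average-case reductions.
\newblock arXiv:2612.09000, 2026.

\bibitem[CGYZ25]{CGYZ25}
S.~Chen, W.~Gong, Q.~Ye, and Z.~Zhang.
\newblock Stabilizer bootstrapping: A recipe for efficient agnostic tomography and magic estimation.
\newblock In {\em Proceedings of STOC}, 2025. arXiv:2408.06967.

\bibitem[GGR98]{GGR98}
O.~Goldreich, S.~Goldwasser, and D.~Ron.
\newblock Property testing and its connection to learning and approximation.
\newblock {\em Journal of the ACM}, 45(4):653--750, 1998.

\bibitem[GIKL24a]{GIKL24a}
S.~Grewal, V.~Iyer, W.~Kretschmer, and D.~Liang.
\newblock Improved stabilizer estimation via Bell difference sampling.
\newblock In {\em Proceedings of STOC}, 2024. arXiv:2304.13915.

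\bibitem[GIKL24b]{GIKL24b}
S.~Grewal, V.~Iyer, W.~Kretschmer, and D.~Liang.
\newblock Agnostic tomography of stabilizer product states.
\newblock arXiv:2404.03813, 2024.

\bibitem[GKK08]{GKK08}
P.~Gopalan, A.~T. Kalai, and A.~R. Klivans.
\newblock Agnostically learning decision trees.
\newblock In {\em Proceedings of STOC}, pages 527--536, 2008.

\bibitem[GL89]{GL89}
O.~Goldreich and L.~A. Levin.
\newblock A hard-core predicate for all one-way functions.
\newblock In {\em Proceedings of STOC}, pages 25--32, 1989.

\bibitem[Gow98]{Gow98}
W.~T. Gowers.
\newblock A new proof of Szemer\'edi's theorem for arithmetic progressions of length four.
\newblock {\em Geometric and Functional Analysis}, 8(3):529--551, 1998.

\bibitem[Hoe63]{Hoe63}
W.~Hoeffding.
\newblock Probability inequalities for sums of bounded random variables.
\newblock {\em Journal of the American Statistical Association}, 58(301):13--30, 1963.

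\bibitem[KM93]{KM93}
E.~Kushilevitz and Y.~Mansour.
\newblock Learning decision trees using the Fourier spectrum.
\newblock {\em SIAM Journal on Computing}, 22(6):1331--1348, 1993.

\bibitem[KM23]{KM23}
Z.~Kelley and R.~Meka.
\newblock Strong bounds for 3-progressions.
\newblock In {\em Proceedings of FOCS}, 2023. arXiv:2302.05537.

\bibitem[Sam07]{Sam07}
A.~Samorodnitsky.
\newblock Low-degree tests at large distances.
\newblock In {\em Proceedings of STOC}, pages 506--515, 2007.

\bibitem[TW14]{TW14}
M.~Tulsiani and J.~Wolf.
\newblock Quadratic Goldreich--Levin theorems.
\newblock {\em SIAM Journal on Computing}, 43(2):730--766, 2014.

\end{thebibliography}

\end{document}
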